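\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nF}[1]{\|#1\|_{\mathrm F}}
\newcommand{\Xs}{X_\sharp}
\newcommand{\Mc}{M_{\mathrm c}}

\title{Phase Retrieval of Low-Rank Matrices:\\ Optimal Anchored Regression and the Cost of the Anchor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a $d_1\times d_2$ matrix of rank $r$, where $d_1\le d_2$, from phaseless measurements against rank-one or dense Gaussian matrices. We prove that anchored regression is exact and stable with $O(r(d_1+d_2))$ measurements, which is the optimal order. The guarantee is uniform over all targets, has no logarithmic factor and no condition number, and holds for every fixed positive correlation between anchor and target.

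We then ask how many measurements it takes to find an anchor. For rank-one measurements, we construct one in polynomial time from $O(rd_2+d_1\min(r^2,d_2))$ measurements. In particular, phaseless blind deconvolution can be solved from $O(d_1+d_2)$ measurements. In the complex case we prove a lower bound for estimators of polynomial degree $D$ that matches this count up to a power of $D$, even without noise. For dense measurements the corresponding threshold is $d_1d_2$ at every rank.
\end{abstract}

\section{Introduction}

Let $\K$ be $\mathbb R$ or $\mathbb C$, and let $1\le r\le d_1\le d_2$ with $d_2\ge2$. The low-rank phase retrieval problem asks for a matrix $\Xs\in\K^{d_1\times d_2}$ of rank at most $r$, given
\begin{equation}\label{eq:model}
y_m=|\ip{\Phi_m}{\Xs}|^2+\xi_m,\qquad m=1,\dots,M.
\end{equation}
Here $\ip{\Phi}{X}=\tr(\Phi^*X)$ and $\xi_m$ is noise. Lee, Bahmani, Eldar and Romberg \cite{LBER} proposed to estimate $\Xs$ by \emph{anchored regression}. Given an anchor matrix $X_0$, one solves the convex program
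\begin{equation}\label{eq:prog}
\begin{array}{ll}
\underset{X}{\text{minimize}} & -\Re\ip{X_0}{X}+\lambda\|X\|_*\\[2pt]
\text{subject to} & \displaystyle\frac1M\sum_{m=1}^M\big(|\ip{\Phi_m}{X}|^2-y_m\big)_+\le\eta .
\end{array}
\end{equation}
As in \cite{LBER}, we take $\eta=\frac1M\sum_m(-\xi_m)_++\epsilon$ for some $\epsilon\ge0$, so that $\Xs$ is feasible.

We treat the two measurement models of \cite{LBER}. In both, the $\Phi_m$ are independent. In the \emph{rank-one model}, $\Phi_m=a_mb_m^*$ with independent standard Gaussian vectors $a_m\in\K^{d_1}$ and $b_m\in\K^{d_2}$. In the \emph{dense model}, $\Phi_m$ has independent standard Gaussian entries.

The main theorems of \cite{LBER} assume an anchor close to the product of the singular vectors of $\Xs$. In the rank-one model they cover $r=1$ and need $M\gtrsim(d_1+d_2)\log^2M$. In the dense model they need $M\gtrsim r(d_1+d_2)\log(d_1+d_2)$ and a condition number below $2.8$. Theorem~\ref{thm:rec} shows that $M\gtrsim r(d_1+d_2)$ suffices in both models, for every rank, every condition number, and every anchor whose correlation with $\Xs$ is bounded away from zero.

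One would like to reach the same count efficiently when no anchor is supplied. The answer depends on
\begin{equation}\label{eq:Mc}
\Mc=\begin{cases}d_1\min(r^2,d_2)&\text{in the rank-one model},\\ d_1d_2&\text{in the dense model}.\end{cases}
\end{equation}
Theorem~\ref{thm:init} gives a polynomial-time method that works when $M\gtrsim rd_2+\Mc$. In the rank-one model this is of order $r(d_1+d_2)$ if $r$ is bounded or $rd_1\le d_2$. Theorem~\ref{thm:low} shows that, in the complex case, low-degree polynomial estimators cannot avoid the term $\Mc$.

\section{Application: Blind deconvolution from Fourier magnitudes}

Suppose two signals of length $M$ lie in known subspaces of dimensions $d_1$ and $d_2$. Each Fourier coefficient of their circular convolution is a bilinear function $a_m^*uv^*b_m$ of the two coefficient vectors. If the subspaces have independent complex Gaussian bases, the squared magnitudes of these coefficients follow the rank-one model with $\Xs=uv^*$; see \cite[Section~2]{LBER}. A superposition of $r$ such convolutions gives $\Xs=\sum_{k\le r}u_kv_k^*$. Contributions of unequal strength make this matrix ill conditioned, so a guarantee that ignores the condition number is useful here.

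\section{Related Work}

Anchored regression, also called PhaseMax, is due to Bahmani and Romberg \cite{BR} and Goldstein and Studer \cite{GS}. Regularized versions appear in \cite{BR2,HV}. For dense Gaussian measurements, gradient methods recover structured signals from few measurements when started close to the target \cite{Sol,CDXY}. For the rank-one model with $r=1$, the best previous bound we know is that of Ahmed, Aghasi and Hand \cite{AAH}, whose program needs no anchor and uses $M\gtrsim(d_1+d_2)\log^2M$. The anchor of \cite{LBER} uses $M\gtrsim(d_1+d_2)\log^3M$. We know of no earlier guarantee that exploits low rank in this model for $r>1$.

Our proof of Theorem~\ref{thm:rec} is a form of the small-ball method \cite{Men}, as in \cite{BR2,LBER}. The logarithms disappear because we truncate before applying the contraction principle. Our anchor combines the partial-trace estimator of \cite{LBER}, truncation as in \cite{CC}, and the null-vector method of \cite{CFL}.

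Low-degree lower bounds for \emph{estimation} go back to Schramm and Wein \cite{SW}, who introduced the use of joint cumulants. Certificates on an enlarged probability space were developed by Sohn and Wein \cite{SoW}. We use both ideas. Our model has no additive noise, so the cumulant formula of \cite{SW} does not apply directly. Instead we use the part of each measurement matrix that is orthogonal to the signal, and we correct the resulting error by a Neumann series. Related lower bounds are known for tensor regression \cite{LZ} and for multi-index models \cite{LM}.

\section{Main Results}

Throughout, $C$ and $c$ denote positive numerical constants whose values may change from line to line. We write $\operatorname{dist}(X,\Xs)=\min_{|\omega|=1}\nF{X-\omega\Xs}$.

\subsection{Sample complexity}

\begin{theorem}\label{thm:rec}
Consider either model over either field. Let $\rho\in(0,1]$ and $\lambda=\rho/(2\sqrt r)$, and suppose that
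\[
M\ge C\rho^{-6}\,r(d_1+d_2).
\]
With probability at least $1-e^{-c\rho^4M}$, the following holds simultaneously for all nonzero $\Xs$ of rank at most $r$, all noise vectors, all $\epsilon\ge0$, and all anchors with
\[
\nF{X_0}=1,\qquad|\ip{X_0}{\Xs}|\ge\rho\nF{\Xs}.
\]
The program \eqref{eq:prog} has a minimizer, and every minimizer $\widehat X$ satisfies
\begin{equation}\label{eq:err}
\operatorname{dist}(\widehat X,\Xs)\le\frac{C\rho^{-4}}{\nF{\Xs}}\Big(\frac1M\sum_{m=1}^M|\xi_m|+\epsilon\Big).
\end{equation}
\end{theorem}

The anchors allowed in Theorems~4.1 and~4.2 of \cite{LBER} satisfy this hypothesis, after normalization, with $\rho=0.98$ and $\rho=0.07$ respectively. For the second value, their assumptions give $\delta\le0.81$ and, by Kantorovich's inequality, $\|\Xs\|_*\ge0.88\sqrt r\nF{\Xs}$.

\begin{remark}\label{rem:opt}\rm
The order $r(d_1+d_2)$ is optimal. Fix an $r$-dimensional space containing the columns of $\Xs$. If $M<rd_2$, some $N\ne0$ with columns in this space is orthogonal to every $\Phi_m$, and all the matrices $\Xs+tN$ give the same data. Some correlation is also needed: if $\ip{X_0}{\Xs}=0$, then in the noiseless case $0$ is feasible and has a smaller objective value than $\Xs$.

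Any two nonzero matrices have a common anchor with $\rho=1/\sqrt2$. Theorem~\ref{thm:rec} therefore also shows that $Cr(d_1+d_2)$ noiseless measurements determine every nonzero matrix of rank at most $r$ up to a phase.
\end{remark}

\subsection{Spectral initialization}\label{sec:init}

Choose disjoint sets $I_0,I_1,I_2\subset\{1,\dots,M\}$ of size $n=\lfloor M/3\rfloor$. Let $\tau$ be a small numerical constant, fixed in the proof. The anchor is computed in three steps.
\begin{enumerate}
\item Set $\nu=\frac1n\sum_{m\in I_0}y_m$ and $T(y)=\max(-\nu,\min(y,\nu))$.
\item In the rank-one model with $r^2<d_2$, let $P$ be the projection onto the $r$ leading eigenvectors of $\Upsilon=\frac1n\sum_{m\in I_1}T(y_m)a_ma_m^*$. In all other cases let $P=I$.
\item Let $J=\{m\in I_2:y_m\le\tau\nu\}$. Let $X_0$ minimize $Q(Z)=\frac1n\sum_{m\in J}|\ip{\Phi_m}{Z}|^2$ subject to $PZ=Z$ and $\nF Z=1$. This is an eigenvector computation.
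\end{enumerate}

\begin{theorem}\label{thm:init}
Consider either model over either field. Fix $\Xs\ne0$ of rank at most $r$, and fix noise with $\frac1M\sum_m|\xi_m|\le c\nF{\Xs}^2$. If
\[
M\ge C(rd_2+\Mc),
\]
then $|\ip{X_0}{\Xs}|\ge\frac12\nF{\Xs}$ with probability at least $1-Ce^{-cM^{1/3}}$. Consequently, with probability of the same form, \eqref{eq:prog} with this anchor and $\lambda=1/(4\sqrt r)$ satisfies \eqref{eq:err} with $\rho=1/2$.
\end{theorem}

The last assertion follows from Theorem~\ref{thm:rec}, which allows the anchor to depend on the data. The new case is the rank-one model. The dense case is ordinary phase retrieval in dimension $d_1d_2$, and we include it for comparison with the next theorem.

\subsection{A lower bound for low-degree estimators}

Let $z$ be the vector of all the underlying Gaussian variables, so that $z_m=(a_m,b_m)$ or $z_m=\Phi_m$. An \emph{estimator of degree $D$} is a polynomial of degree at most $D$ in $(z,\bar z)$ whose coefficients are arbitrary measurable functions of $y=(y_1,\dots,y_M)$. Because of the phase ambiguity, the quantity to be estimated is $\Xs\otimes\overline{\Xs}$.

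\begin{theorem}\label{thm:low}
Consider either model with $\K=\mathbb C$ and no noise. Let $\Xs=UV^*/\sqrt r$, where $U\in\mathbb C^{d_1\times r}$ and $V\in\mathbb C^{d_2\times r}$ are independent Haar-distributed matrices with orthonormal columns. Suppose that $D\ge1$, $d_1\ge CD^6r$ and $M\ge r^2$. Then every estimator $f$ of degree $D$ satisfies
\[
\E\,\nF{f-\Xs\otimes\overline{\Xs}}^2\ \ge\ 1-CD^{12}\,\frac{M}{\Mc}.
\]
\end{theorem}

The estimator $f=0$ has error $1$, so nothing is gained when $M\ll\Mc/D^{12}$. If $r$ is too large for the hypothesis but $d_1\ge CD^6$, one can use a target of rank $\lfloor d_1/(CD^6)\rfloor$, at the price of another factor $O(D^{12})$.

For square matrices of size $d$, order $rd$ measurements identify the target. Up to powers of $D$, low-degree estimators need $\min(r^2d,d^2)$ rank-one measurements, or $d^2$ dense measurements even when $r=1$. In the complex case this explains why the dense initialization of \cite[Lemma~4.5]{LBER} has to assume a prior estimate of the row space.

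\section{Proof of Main Results}

\subsection{Estimates for the measurement models}

The next three lemmas hold in both models and over both fields. They are proved in Appendix~\ref{app:basic}.

\begin{lemma}\label{lem:dens}
If $X$ and $W$ are orthonormal matrices, then
\[
\P\big((\ip\Phi X,\ip\Phi W)\in B\big)\ge c\operatorname{vol}(B)
\]
for every Borel set $B\subset\{(u,v)\in\K^2:|u|,|v|\le1\}$.
\end{lemma}

\begin{lemma}\label{lem:unif}
Let $\psi(\Phi;u,h)\in[0,1]$ be $2$-Lipschitz in $(u,h)\in\K^2$, and put $\psi_m(Z,Z')=\psi(\Phi_m;\ip{\Phi_m}Z,\ip{\Phi_m}{Z'})$. Let $n\ge d_2$. Let $\mathcal Z$ be either the nuclear-norm ball of radius $\sqrt{s/d_2}$ or the Frobenius unit ball of a subspace of dimension $s$. Then, for $t>0$, with probability at least $1-e^{-2nt^2}$,
\[
\frac1n\sum_{m=1}^n\psi_m(Z,Z')\ge\E\psi_1(Z,Z')-C\sqrt{s/n}-t\qquad\text{for all }Z,Z'\in\mathcal Z.
\]
\end{lemma}

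\begin{lemma}\label{lem:scalar}
If $\nF Z=1$, then $\P(|\ip\Phi Z|^2\le u)\le Cu^{1/4}$ for all $u>0$. Moreover, $\frac1n\sum_{m\le n}|\ip{\Phi_m}Z|^2\in[\frac34,\frac54]$ with probability at least $1-Ce^{-cn^{1/3}}$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:rec}}

By homogeneity we may assume $\nF{\Xs}=1$. Put $K=5/\rho$.

\paragraph{Step 1: the possible errors.}
Let $\gamma=|\ip{X_0}{\Xs}|-\lambda\|\Xs\|_*$, so that $\rho/2\le\gamma\le1$. Some phase multiple of $\Xs$ is feasible and has objective value $-\gamma$. Let $\widehat X$ be any feasible point with objective value at most $-\gamma$. Multiply $\Xs$ by a phase so that
\[
\widehat X=t\Xs+W,\qquad t\ge0,\qquad\ip{\Xs}W=0 .
\]
This changes neither $\gamma$ nor the data. We have
\[
\gamma\le t|\ip{X_0}{\Xs}|+\nF W-\lambda\|\widehat X\|_* .
\]
Write $W=W_1+W_2$, where $W_2$ is the compression of $W$ to the orthogonal complements of the column and row spaces of $\Xs$. Then $W_1$ has rank at most $2r$ and $\nF{W_1}\le\nF W$. Hence
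\[
\|\widehat X\|_*\ge t\|\Xs\|_*+\|W_2\|_*-\|W_1\|_*\ge t\|\Xs\|_*+\|W\|_*-3\sqrt r\nF W .
\]
Combining the last two displays gives
\begin{equation}\label{eq:cone}
\gamma(1-t)+\lambda\|W\|_*\le\tfrac52\nF W .
\end{equation}
Let $\Delta=\max(\nF W,t-1)$. By \eqref{eq:cone}, $|t-1|\le K\Delta$ and $\lambda\|W\|_*\le\frac72\Delta$. Therefore
\begin{equation}\label{eq:Delta}
\nF{\widehat X-\Xs}\le2K\Delta,\qquad\|\widehat X-\Xs\|_*\le3K\sqrt r\,\Delta .
\end{equation}
We may assume $\Delta>0$. Put $H=(\widehat X-\Xs)/\Delta$. For some unit matrix $W'$ orthogonal to $\Xs$, one of the following holds:
\begin{equation}\label{eq:cases}
\text{(i) } H=\sigma\Xs+W',\ -K\le\sigma\le1;\qquad\text{(ii) } H=\Xs+\sigma W',\ 0\le\sigma\le1 .
\end{equation}

\paragraph{Step 2: a uniform lower bound.}
Let $\varpi(u)=u/\max(1,|u|)$ and $\psi(u,h)=\big(\Re\,\overline{\varpi(u)}\varpi(h)\big)_+$. This function is $2$-Lipschitz, takes values in $[0,1]$, and is at most $(\Re\,\bar uh)_+$. Fix a pair $(\Xs,H)$ as in \eqref{eq:cases}, and write
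\[
w=\ip\Phi{\Xs},\qquad w'=\ip\Phi{W'},\qquad u=Kw,\qquad h=\ip\Phi H .
\]

In case (i), consider the event that $\frac18\le|u|\le\frac14$, $|w'|\le1$ and $\Re\,\bar uw'\ge|u|/2$. By Lemma~\ref{lem:dens} it has probability at least $cK^{-2}$. On this event, $\Re\,\bar uh\ge|u|/2-|u|^2\ge\frac1{32}$ and $|h|\le\frac54$, so $\psi(u,h)\ge\frac1{40}$.

In case (ii), consider the event that $\frac12\le|w|\le1$, $|w'|\le1$ and $\Re\,\bar ww'\ge0$. It has probability at least $c$. On this event, $\varpi(u)=w/|w|$ and $|h|\le2$, so $\psi(u,h)\ge\frac14$.

In both cases $\E\psi(u,h)\ge cK^{-2}$. Apply Lemma~\ref{lem:unif} to the nuclear-norm ball of radius $3K\sqrt r$, which contains $K\Xs$ and $H$. Here $s=9K^2rd_2$, and $M\ge CK^6rd_2$ by assumption. So with probability at least $1-e^{-cM/K^4}$,
\begin{equation}\label{eq:lower}
\frac1M\sum_{m=1}^M\big(\Re\,\overline{\ip{\Phi_m}{\Xs}}\ip{\Phi_m}H\big)_+\ge cK^{-3}
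\end{equation}
holds simultaneously for all unit $\Xs$ of rank at most $r$ and all $H$ in this ball that satisfy \eqref{eq:cases}.

\paragraph{Step 3: conclusion.}
By convexity of $|\cdot|^2$,
\[
2\Delta\Re\,\overline{\ip{\Phi_m}{\Xs}}\ip{\Phi_m}H\le|\ip{\Phi_m}{\widehat X}|^2-y_m+\xi_m .
\]
Take positive parts and average over $m$. Feasibility and \eqref{eq:lower} give
\[
c\Delta K^{-3}\le\eta+\frac1M\sum_m(\xi_m)_+=\frac1M\sum_m|\xi_m|+\epsilon .
\]
Together with \eqref{eq:Delta}, this proves \eqref{eq:err}. It also shows that the nonempty closed set of feasible points with objective value at most $-\gamma$ is bounded, so a minimizer exists. \qed

\subsection{Proof of Theorem~\ref{thm:init}}

Assume $\nF{\Xs}=1$ and write $w_m=\ip{\Phi_m}{\Xs}$. We choose small numerical constants $\tau,\delta,\varepsilon$ in this order, and the constants in the statement after them. We may assume that the average of $|\xi_m|$ over each $I_j$ is at most $\varepsilon\le\frac18$. By Lemma~\ref{lem:scalar}, $\nu\in[\frac12,\frac32]$ with the required probability. We condition on the measurements in $I_0$.

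\paragraph{The column space.}
We claim that
\begin{equation}\label{eq:col}
\nF{(I-P)\Xs}\le\delta
\end{equation}
with the required probability. Only the rank-one model with $r^2<d_2$ needs a proof.

Given $b_m=b$, put $\sigma=\|\Xs b\|_2$, $v=\Xs b/\sigma$ and $g=v^*a_m$. The part of $a_m$ orthogonal to $v$ is independent of $y_m$. Hence
\[
\E[T(y_m)(a_ma_m^*-I)\mid b]=\chi_m(\sigma)\,vv^*,\qquad\chi_m(\sigma)=\operatorname{Cov}\big(T(\sigma^2|g|^2+\xi_m),|g|^2\big).
\]
Express the covariance through an independent copy $g'$ of $g$. Since $T$ is nondecreasing, $\chi_m\ge0$. If $|\xi_m|\le\frac14$ and $\sigma^2\le12$, no truncation occurs when $|g|^2,|g'|^2\le\frac1{48}$. In that case
\[
\chi_m(\sigma)\ge\tfrac12\sigma^2\,\E\big[(|g|^2-|g'|^2)^2;\ |g|^2,|g'|^2\le\tfrac1{48}\big]=c\sigma^2 .
\]
At least half of the indices in $I_1$ have $|\xi_m|\le\frac14$. Also, Markov's inequality and Cauchy--Schwarz give $\E[|e^*b|^2;\,\sigma^2>12]\le\sqrt{3/12}=\frac12$ for every unit vector $e$. It follows that $\E\Upsilon$ is a multiple of $I$ plus a matrix $S\succeq c\Xs\Xs^*$ whose range lies in that of $\Xs$.

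Let $P_\sharp$ be a projection of rank $r$ whose range contains that of $\Xs$. Since $\tr(P\Upsilon)\ge\tr(P_\sharp\Upsilon)$,
\[
c\nF{(I-P)\Xs}^2\le\tr((I-P)S)=\tr((P_\sharp-P)\E\Upsilon)\le2r\|\Upsilon-\E\Upsilon\| .
\]
Because $T$ is bounded, Bernstein's inequality and a $\frac14$-net of the sphere give
\[
\P(\|\Upsilon-\E\Upsilon\|>u)\le2\cdot9^{2d_1}e^{-cnu^2},\qquad0<u\le1 .
\]
Take $u=c\delta^2/r$. Since $n\ge Cr^2d_1\ge r^3$, we have $n/r^2\ge n^{1/3}$, and \eqref{eq:col} follows. We now also condition on the measurements in $I_1$.

\paragraph{$Q$ is large away from the target.}
The space $\{Z:PZ=Z\}$ has dimension at most $rd_2+\Mc$. Let $Z$ be a unit matrix in this space with $|\ip{\Xs}Z|\le\frac12$. Write $Z=t\Xs+\sqrt{1-|t|^2}\,W$, where $W$ is a unit matrix orthogonal to $\Xs$, and put
\[
\psi_m(Z)=\mathbf 1\{|w_m|^2\le\tau/4\}\min(|\ip{\Phi_m}Z|^2,1).
\]
Suppose $\tau\le\frac14$. If $|w_m|^2\le\tau/4$ and $\frac12\le|\ip{\Phi_m}W|\le1$, then $\psi_m(Z)\ge\frac1{16}$. So Lemma~\ref{lem:dens} gives $\E\psi_m(Z)\ge2c_1\tau$ for a numerical constant $c_1$. By Lemma~\ref{lem:unif}, with the required probability, the average of $\psi_m(Z)$ over $I_2$ is at least $c_1\tau$ for all such $Z$.

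An index $m\in I_2$ with $\psi_m(Z)>0$ belongs to $J$ unless $|\xi_m|>\tau/4$, and there are at most $4\varepsilon n/\tau$ such exceptions. Thus
\begin{equation}\label{eq:Qlow}
Q(Z)\ge c_1\tau-4\varepsilon/\tau .
\end{equation}

\paragraph{$Q$ is small near the target.}
If $m\in J$, then either $|w_m|^2\le3\tau$ or $|w_m|^2\le2|\xi_m|$. By Lemma~\ref{lem:scalar} and Hoeffding's inequality, the first alternative holds for at most $C\tau^{1/4}n$ indices. Hence $Q(\Xs)\le C\tau^{5/4}+2\varepsilon$. The same lemma and \eqref{eq:col} give $Q((I-P)\Xs)\le\frac54\delta^2$. Both bounds hold with the required probability. Since $\nF{P\Xs}^2\ge1-\delta^2$,
\[
Q(X_0)\le Q\big(P\Xs/\nF{P\Xs}\big)\le C(\tau^{5/4}+\delta^2+\varepsilon).
\]
For small $\tau$, and then small $\delta$ and $\varepsilon$, this is less than the right side of \eqref{eq:Qlow}. Therefore $|\ip{\Xs}{X_0}|>\frac12$. \qed

\subsection{Proof of Theorem~\ref{thm:low}}

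Put $L=D+2$ and $x=\Xs\otimes\overline{\Xs}$. The law of $y$ given $(U,V)$ does not depend on $(U,V)$. So $U$ and $V$ remain independent and Haar distributed after we condition on $y$.

Let $\Pi$ be the orthogonal projection that sends $z_m$ to $(UU^*a_m,VV^*b_m)$ in the rank-one model, and to $UU^*\Phi_m$ in the dense model. Given $(U,V)$, the vector $y$ is a function of $\Pi z$, and $(I-\Pi)z$ is independent of $\Pi z$.

\paragraph{Step 1: a dual certificate.}
We regard
\[
e_\zeta(z)=\exp(\zeta^*z+z^*\zeta-\zeta^*\zeta)
\]
as a formal power series in $(\zeta,\bar\zeta)$. Its coefficients are multiples of the complex Hermite polynomials, and those of order at most $D$ span the polynomials of degree at most $D$.

Give the polynomials in $(\zeta,\bar\zeta)$ the Hilbert norm in which monomials are orthogonal and $\|\zeta^{\mathbf k}\bar\zeta^{\mathbf l}\|^2=\mathbf k!\,\mathbf l!$. If $F$ is homogeneous of degree $g$ and has coefficient tensor $T$, then
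\begin{equation}\label{eq:fock}
\|F\|\le\sqrt{g!}\,\nF T,\qquad\text{with equality if $T$ is symmetric.}
\end{equation}
By orthogonality of the Hermite polynomials, each polynomial $F$ determines a polynomial $\psi_F$ with $\E[\psi_F(z)e_\zeta(z)]=F(\zeta)$ and $\E|\psi_F(z)|^2=\|F\|^2$ for standard Gaussian $z$.

Define
\[
\Lambda(\zeta)=\E[e_\zeta(z)\mid U,V,y]=\prod_{m=1}^M\Lambda_m(\zeta_m),\qquad[G]=\frac{\E_{U,V}(G\Lambda)}{\E_{U,V}\Lambda}.
\]
The quotient is a well-defined formal series, because $\Lambda(0)=1$. Suppose that a tensor-valued polynomial $F$ of degree at most $D$, which may depend on $y$ but not on $(U,V)$, satisfies
\begin{equation}\label{eq:cert}
\big[F((I-\Pi)\zeta)\big]=[x]\qquad\text{up to degree }D .
\end{equation}
Let $\psi=\psi_{F\circ(I-\Pi)}(z)$. Given $(U,V,y)$, this is a function of $(I-\Pi)z$ alone. Factoring $e_\zeta=e_{\Pi\zeta}\,e_{(I-\Pi)\zeta}$ gives
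\[
\E[\psi e_\zeta\mid U,V,y]=F((I-\Pi)\zeta)\Lambda(\zeta),\qquad\E[\nF\psi^2\mid U,V,y]\le\|F\|^2 .
\]
By \eqref{eq:cert}, $\E[(\psi-x)e_\zeta\mid y]$ vanishes up to degree $D$. So $\E[\ip fx\mid y]=\E[\ip f\psi\mid y]$ for every estimator $f$ of degree $D$. Since $\nF x=1$, completing the square gives
\begin{equation}\label{eq:dual}
\E[\nF{f-x}^2\mid y]\ge1-\|F\|^2 .
\end{equation}
It remains to solve \eqref{eq:cert} with a small $F$ for most $y$.

\paragraph{Step 2: expansion of $\Lambda$.}
In the rank-one model, write $\zeta_m=(\alpha,\beta)$ and
\[
\mathsf A=\|U^*\alpha\|_2^2,\qquad\mathsf B=\|V^*\beta\|_2^2,\qquad\mathsf G=|\alpha^*UV^*\beta|^2 .
\]
In the dense model, put $\mathsf G=|\ip{\zeta_m}{UV^*}|^2$ and use only powers of $\mathsf G$. To a monomial $\mu=\mathsf A^i\mathsf B^j\mathsf G^k\ne1$ we attach the numbers $p=i+k$, $q=j+k$ and $n=p+q$. Its degree in $(\zeta,\bar\zeta)$, written $\deg\mu$, is $2n$ in the rank-one model and $n$ in the dense model. The following lemma is proved in Appendix~\ref{app:coef}.

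\begin{lemma}\label{lem:coef}
There are functions $c_\mu$, independent of $(U,V)$, such that $\Lambda_m=1+\sum_\mu c_\mu(y_m)\mu(\zeta_m)$ and
\[
\|c_\mu(y_m)\|_{L^{2D}}\le\begin{cases}(2L/r)^n&\text{if }pq=0,\\(24L)^nr^{-n/2}&\text{if }pq\ne0.\end{cases}
\]
\end{lemma}

Introduce the multiplicative weight $\omega(\mu)=(L^2r)^nd_1^{-p/2}d_2^{-q/2}$, and let $\Theta=\sum_\mu\omega(\mu)\|c_\mu\|_{L^{2D}}$. Recall that $d_1\ge CL^6r$. The terms with $pq=0$ occur only in the rank-one model, and they contribute at most
\[
2\sum_{n\ge1}\big(2L^3/\sqrt{d_1}\big)^n\le8L^3/\sqrt{d_1}.
\]
The other terms contribute at most
\[
\frac{(24L^3)^2r}{\sqrt{d_1d_2}}\sum_{n\ge2}n^2\big(24L^3\sqrt{r/d_1}\big)^{n-2}\le\frac{CL^6r}{\sqrt{d_1d_2}} .
\]
Hence $\Theta\le\frac12$ and $\Theta\le CL^6r/\sqrt{\Mc}$.

Expand the logarithm of each $\Lambda_m$ to write
\[
\log\Lambda=\sum_\mu\Xi_\mu,\qquad\Xi_\mu=\sum_m\tilde c_\mu(y_m)\mu(\zeta_m).
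\]
From now on, sums over $\mu$ are restricted to $\deg\mu\le D$. Only the first $D$ terms of the logarithmic series contribute to these monomials. H\"older's inequality therefore gives $\sum_\mu\omega(\mu)\|\tilde c_\mu\|_{L^2}\le\sum_{j\le D}\Theta^j\le2\Theta$. Put
\[
\chi_\mu=\Big(\sum_m|\tilde c_\mu(y_m)|^2\Big)^{1/2},\qquad\Omega=\frac1r\sum_\mu\omega(\mu)\chi_\mu .
\]
By the triangle inequality in $L^2$,
\begin{equation}\label{eq:Omega}
\P(\Omega>1)\le\E\Omega^2\le4M\Theta^2/r^2\le CL^{12}M/\Mc .
\end{equation}
Fix $y$ with $\Omega\le1$. The generating function of joint cumulants, taken with respect to $(U,V)$, gives
\begin{equation}\label{eq:tilt}
[G]=\sum_{k\ge0}\frac1{k!}\sum_{\mu_1,\dots,\mu_k}\cum(G,\Xi_{\mu_1},\dots,\Xi_{\mu_k})\qquad\text{up to degree }D .
\end{equation}

\paragraph{Step 3: cumulants of Haar tensors.}
A \emph{block} is a set of $n=p+q\ge1$ slots together with a permutation $\pi$ of the slots. Of these slots, $p$ carry the label $W_s=U$ and $q$ carry the label $W_s=V$. The tensor of the block has two indices $i_s,i'_s$ for each slot $s$, and its entries are
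\[
\prod_s\big(W_sW_{\pi(s)}^*\big)_{i_s,\,i'_{\pi(s)}} .
\]
The monomial $\mu=\mathsf A^i\mathsf B^j\mathsf G^k$ has as coefficient tensor the tensor $T_\mu$ of a block in which $\pi$ exchanges $k$ pairs of slots with different labels and fixes the other slots. Up to a regrouping of indices, $\Xi_\mu$ has as coefficient tensor the product of $T_\mu$ and a nonrandom diagonal tensor in the sample index, whose norm is $\chi_\mu$. Similarly, $x=T_{\mathsf G}/r$. The following lemma is proved in Appendix~\ref{app:cum}.

\begin{lemma}\label{lem:cum}
Let $T_0,\dots,T_k$ be tensors of blocks with at most $L$ slots in total, and suppose $L^2r\le d_1$. Let $\mathcal C=\cum(T_0,\dots,T_k)$ be the tensor of joint cumulants of their entries. Put $\vartheta_i=L^{n_i}r^{n_i-1}d_1^{-p_i/2}d_2^{-q_i/2}$.
\begin{enumerate}
\item[(a)] We have $\nF{\mathcal C}\le2r\prod_{i=0}^k\vartheta_i$.
\item[(b)] Suppose block $0$ has $j$ slots and its permutation is the identity. Declare one index of each of these slots to be an input, and all other indices of $\mathcal C$ to be outputs. Then the operator norm of $\mathcal C$ is at most $2L^j(r/d_1)^{j/2}\prod_{i=1}^k\vartheta_i$.
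\end{enumerate}
\end{lemma}

\paragraph{Step 4: solving \eqref{eq:cert}.}
For the block of a monomial $\mu$ we have $L^{\deg\mu/2}\vartheta\le\omega(\mu)/r$. Let $F_0$ be the truncation of $[x]$ to degree $D$. Each term of \eqref{eq:tilt} that contributes to $F_0$ involves at most $D+2=L$ slots. By \eqref{eq:fock} and Lemma~\ref{lem:cum}(a),
\begin{equation}\label{eq:F0}
\|F_0\|\le\frac{2L^2r}{\sqrt{d_1d_2}}\sum_{k\ge0}\frac{\Omega^k}{k!}\le\frac{6L^2r}{\sqrt{d_1d_2}} .
\end{equation}

Define a linear operator $R$ on the polynomials of degree at most $D$ by truncating $[F((I-\Pi)\zeta)]-F$ to degree $D$. Equation \eqref{eq:cert} then reads $(I+R)F=F_0$. We claim that $\|R\|\le\frac12$.

Let $F$ be homogeneous of degree $g$, with symmetric coefficient tensor $T$. Then $F((I-\Pi)\zeta)-F(\zeta)$ is a sum over $1\le j\le g$ of $(-1)^j\binom gj$ times the polynomial obtained by applying the projection to $j$ of the $g$ arguments of $T$. On the variables $(\zeta,\bar\zeta)$, the projection is a direct sum of at most four operators. Each is $UU^*$, $VV^*$ or the transpose of one of them, tensored with an identity. Its $j$th tensor power is therefore a sum of at most $4^j$ operators, each given by a block as in Lemma~\ref{lem:cum}(b), tensored with an identity.

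Insert this expansion in \eqref{eq:tilt}. The term indexed by $(j,\mu_1,\dots,\mu_k)$ raises the degree by $e=\sum_i\deg\mu_i$. It survives the truncation only if $g+e\le D$, and then it involves at most $D$ slots. We have $\binom gj\le L^j$ and $\sqrt{(g+e)!/g!}\le L^{e/2}$. By \eqref{eq:fock} and Lemma~\ref{lem:cum}(b), the norm of this term is at most
\[
\frac{2}{k!}\big(4L^2\sqrt{r/d_1}\big)^j\prod_{i=1}^k\frac{\omega(\mu_i)\chi_{\mu_i}}r\cdot\|F\| .
\]
Different values of $g$ are sent to different degrees, so the same bound holds for inhomogeneous $F$. Summing over all terms gives
\[
\|R\|\le2e^{\Omega}\sum_{j\ge1}\big(4L^2\sqrt{r/d_1}\big)^j\le\tfrac12 .
\]

Thus $F=(I+R)^{-1}F_0$, taken entrywise, solves \eqref{eq:cert}. By \eqref{eq:F0} and $M\ge r^2$,
\[
\|F\|^2\le4\|F_0\|^2\le CL^4r^2/(d_1d_2)\le CL^4M/\Mc .
\]
Use \eqref{eq:dual} on the event $\Omega\le1$, and bound the error below by zero on its complement. The theorem follows from \eqref{eq:Omega}. \qed

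\section{Discussion}

Given an anchor, the convex program \eqref{eq:prog} needs only as many measurements as the target has degrees of freedom, up to a constant. In the complex case, the remaining cost of low-rank phase retrieval for low-degree estimators lies in finding the anchor, and it is measured by $\Mc$.

The results have three limitations. First, we have not optimized the powers of $\rho$ and $D$. Second, the anchor guarantee is for a fixed target and fixed noise, unlike Theorem~\ref{thm:rec}. Third, Theorem~\ref{thm:low} is proved for complex measurements and for polynomial estimators only. Such bounds are standard evidence of computational hardness, but they do not exclude every polynomial-time algorithm. For example, lattice methods can beat them on some noiseless problems \cite{SZB}.

\appendix

\section{Proofs of Lemmas~\ref{lem:dens}, \ref{lem:unif} and \ref{lem:scalar}}\label{app:basic}

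\begin{proof}[Proof of Lemma~\ref{lem:dens}]
In the dense model the pair is standard Gaussian. In the rank-one model, let $\Gamma$ be the Gram matrix of $(Xb,Wb)$, and let $\Gamma'$ be that of $(X^*a,W^*a)$. Wick's formula and $\ip XW=0$ give
\[
\E\det\Gamma=\begin{cases}1+\nF{XW^*}^2-\nF{X^*W}^2&\text{if }\K=\mathbb C,\\ 1+2\nF{XW^*}^2-\nF{X^*W}^2-\tr((WX^*)^2)&\text{if }\K=\mathbb R.\end{cases}
\]
In both cases $\E\det\Gamma\ge1+\nF{XW^*}^2-\nF{X^*W}^2$. The same inequality holds for $\Gamma'$ with the two norms exchanged. So one of the two expectations is at least $1$, and by symmetry we may assume $\E\det\Gamma\ge1$.

We have $\det\Gamma\le(\tr\Gamma)^2/4$ and $\E(\tr\Gamma)^3\le C$. Hence $\E[\det\Gamma;\,\tr\Gamma>C_1]\le\frac14$ for a numerical constant $C_1$. It follows that
\[
\P\big(\det\Gamma\ge\tfrac14,\ \tr\Gamma\le C_1\big)\ge2/C_1^2 .
\]
Given $b$ in this event, $(a^*Xb,a^*Wb)$ is a centered Gaussian vector whose covariance has eigenvalues in $[1/(4C_1),C_1]$. Its density is bounded below by a numerical constant on $\{|u|,|v|\le1\}$.
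\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unif}]
We use Maurer's vector contraction inequality \cite{Mau}. It states that if $\phi_m:\mathbb R^k\to\mathbb R$ are $\ell$-Lipschitz and $\epsilon_m,\epsilon_{mj}$ are independent random signs, then
\[
\E\sup_{v}\sum_m\epsilon_m\phi_m(v_m)\le\sqrt2\,\ell\,\E\sup_v\sum_{m,j}\epsilon_{mj}v_{mj},
\]
where $v=(v_1,\dots,v_n)$ ranges over any countable subset of $(\mathbb R^k)^n$. By continuity the same holds for bounded subsets.

Symmetrize, and apply this inequality conditionally on the $\Phi_m$, with $k\le4$. The set $\mathcal Z$ is invariant under phases, and the law of $\Phi_m$ is symmetric. So the expected maximal deviation is at most
\[
\frac Cn\,\E\sup_{Z\in\mathcal Z}\Re\ip{\Sigma}Z,\qquad\Sigma=\sum_{m\le n}\Phi_m .
\]
By the bounded differences inequality, it suffices to show that this expected supremum is at most $C\sqrt{ns}$.

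For the unit ball of a subspace, this follows from Jensen's inequality and $\E|\ip\Phi Z|^2=\nF Z^2$. For the nuclear-norm ball we need $\E\|\Sigma\|\le C\sqrt{nd_2}$, which is standard in the dense model. In the rank-one model, $\Sigma=AB^*$ with independent Gaussian matrices $A\in\K^{d_1\times n}$ and $B\in\K^{d_2\times n}$. Write $B^*=OB'$, where $O\in\K^{n\times d_2}$ has orthonormal columns. Then $AO$ is a standard Gaussian $d_1\times d_2$ matrix independent of $B$. Hence $\E\|\Sigma\|\le\E\|AO\|\,\E\|B\|\le C\sqrt{d_2n}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
The variable $\ip\Phi Z$ has the law of $\sigma g$, where $g$ is standard Gaussian and $\sigma$ is independent of $g$. Here $\sigma=1$ in the dense model and $\sigma=\|Zb\|_2$ in the rank-one model. In either case
\[
\P(\sigma^2\le v)\le e\,\E e^{-\sigma^2/v}\le e(1+2/v)^{-1/2}.
\]
Also $\P(|g|^2\le v)\le C\sqrt v$. Taking $v=\sqrt u$ proves the first claim.

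Both $\sigma$ and $g$ are subgaussian, so $\P(|\ip\Phi Z|^2>n^{2/3})\le Ce^{-cn^{1/3}}$. Truncate the summands at $n^{2/3}$. Their variances are bounded and their means tend to $1$, uniformly in $Z$. Bernstein's inequality and a union bound prove the second claim.
\end{proof}

\section{Proof of Lemma~\ref{lem:coef}}\label{app:coef}

For a scalar standard complex Gaussian $g$, the part of $e_\zeta(g)$ of bidegree $(p,p)$ in $(\zeta,\bar\zeta)$ is $|\zeta|^{2p}h_p(g)/p!$. Here $h_p(g)$ is, up to sign, the $p$th Laguerre polynomial in $|g|^2$. We use two standard facts.

The first is Mehler's identity. If $g$ and $g'$ are jointly circular standard Gaussians with correlation $\varrho$, then
\[
\E[h_p(g')\mid g]=|\varrho|^{2p}h_p(g),\qquad\E\,h_p(g)^2=1 .
\]
The second is hypercontractivity. A polynomial $h$ of degree $2n$ in Gaussian variables satisfies $\|h\|_{L^{2D}}\le(2L)^n\|h\|_{L^2}$. We also recall that a uniform unit vector $v\in\mathbb C^r$ satisfies $\E|v_1|^{2n}=\binom{r+n-1}n^{-1}\le n!\,r^{-n}$.

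In the dense model, with $w=\ip{\Phi_m}{\Xs}$, we have $\Lambda_m=\sum_kh_k(w)\,r^{-k}\mathsf G^k/k!$. Since $h_k(w)$ is a function of $y_m$ and $n=2k$, the bound follows from hypercontractivity.

In the rank-one model, put $s=U^*a_m$, $t=V^*b_m$, $\alpha'=U^*\alpha$ and $\beta'=V^*\beta$. Then $y_m=|s^*t|^2/r$ and $\Lambda_m=\E[e_{\alpha'}(s)e_{\beta'}(t)\mid y_m]$. The law of $(s,t)$ given $y_m$ is invariant under separate phase changes of $s$ and $t$, and under a common unitary rotation. The first fundamental theorem of invariant theory for the unitary group therefore gives
\[
\Lambda_m=\sum_{p,q\ge0}F_{p,q},\qquad F_{p,q}=\sum_{k\le\min(p,q)}c_{p,q,k}(y_m)\,\mathsf A^{p-k}\mathsf B^{q-k}\mathsf G^k .
\]
If $r=1$, then $\mathsf G=\mathsf A\mathsf B$ and we keep only $k=0$. For unit vectors $\alpha',\beta'$,
\begin{equation}\label{eq:Fpq}
F_{p,q}=\frac1{p!\,q!}\,\E\big[h_p(\alpha'^*s)\,h_q(\beta'^*t)\mid y_m\big].
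\end{equation}

Suppose first that $q=0$; the case $p=0$ is symmetric. Put $v=t/\|t\|_2$ and $g=v^*s$. Then $y_m=|g|^2\|t\|_2^2/r$, and $v$ is uniform and independent of $(g,\|t\|_2)$. Conditioning first on $(t,g)$ and using Mehler's identity gives
\[
c_{p,0,0}=\frac{\E|v_1|^{2p}}{p!}\,\E[h_p(g)\mid y_m].
\]
Its $L^{2D}$ norm is at most $(2L/r)^p$.

Now let $p,q\ge1$. By invariance, we may replace the product in \eqref{eq:Fpq} by its average
\[
h=\E_O\big[h_p((O\alpha')^*s)\,h_q((O\beta')^*t)\big]
\]
over a Haar unitary matrix $O$. Mehler's identity and H\"older's inequality give
\[
\E h^2=\E_O|\alpha'^*O\alpha'|^{2p}|\beta'^*O\beta'|^{2q}\le\E|v_1|^{2n}\le n!\,r^{-n}.
\]
Since $\sqrt{n!}/(p!\,q!)\le2^n$, hypercontractivity gives $\|F_{p,q}\|_{L^{2D}}\le(4L)^nr^{-n/2}$ for all unit $\alpha',\beta'$. This finishes the case $r=1$.

If $r\ge2$, then $F_{p,q}=\sum_kc_{p,q,k}u^k$, where $u=|\alpha'^*\beta'|^2$ takes every value in $[0,1]$. A polynomial of degree at most $n$ that is bounded by $1$ on $[0,1]$ is bounded by $(3+\sqrt8)^n$ on the unit disc, by the Bernstein--Walsh inequality. By Cauchy's estimate, its coefficients are at most $6^n$ in modulus. By duality the same holds for polynomials with values in $L^{2D}$. Hence $\|c_{p,q,k}\|_{L^{2D}}\le(24L)^nr^{-n/2}$. \qed

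\section{Proof of Lemma~\ref{lem:cum}}\label{app:cum}

We use the Weingarten formula \cite{CS}. For a Haar unitary matrix $O$ of size $d\ge N$,
\[
\E\prod_{s=1}^NO_{i_sj_s}\overline{O_{i'_sj'_s}}=\sum_{\sigma,\tau\in S_N}\operatorname{Wg}_d(\tau^{-1}\sigma)\prod_s\delta_{i_s,i'_{\sigma(s)}}\delta_{j_s,j'_{\tau(s)}} .
\]
We also use the absolutely convergent expansion \cite{Nov,MN}
\[
\operatorname{Wg}_d(\sigma)=d^{-N}\sum_{l\ge0}(-1/d)^lw_l(\sigma).
\]
Here $w_l(\sigma)$ counts the \emph{monotone} factorizations $\sigma=(s_1\,s_1')\cdots(s_l\,s_l')$, meaning that $s_i<s_i'$ and $s_1'\le\dots\le s_l'$. That cumulants select the connected terms of this expansion is familiar from the theory of monotone Hurwitz numbers \cite{GGN}. We include the argument.

\paragraph{Diagrams.}
Order the $N\le L$ slots of all the blocks, and let $\pi$ be the direct sum of the block permutations. Let $d(s)$ be $d_1$ or $d_2$ according to the label of $s$. A \emph{diagram} consists of a label-preserving permutation $\tau$ and, for each label, a monotone sequence of transpositions of slots with that label. Let $t_1,\dots,t_l$ be the concatenation of the two sequences, and put $\sigma=\tau t_1\cdots t_l$.

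Apply the two formulas to $U$ and to $V$, and sum over the column indices, which range over $\{1,\dots,r\}$. This shows that $\E(T_0\otimes\dots\otimes T_k)$ is the sum over all diagrams of
\begin{equation}\label{eq:diagram}
r^{\cyc(\pi^{-1}\tau)}\prod_{i=1}^l\frac{-1}{d(t_i)}\ \prod_s\frac1{d(s)}\ \cdot\ E_\sigma,\qquad E_\sigma=\prod_s\delta_{i_s,i'_{\sigma(s)}} .
\end{equation}
Here $\cyc$ counts cycles, and $d(t_i)$ is the dimension attached to the slots that $t_i$ exchanges.

Call a diagram \emph{connected} if $\tau$ and the $t_i$ link all the blocks together. Monotone sequences on disjoint sets of slots merge into a monotone sequence in exactly one way. So a diagram is the same as a partition of the blocks together with a connected diagram on each part, and \eqref{eq:diagram} is multiplicative over the parts. The same is true for every subfamily of blocks. By the moment--cumulant relation, $\mathcal C$ is the sum of \eqref{eq:diagram} over the connected diagrams.

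\paragraph{Counting cycles.}
Fix a connected diagram, and consider the orbits of the group generated by $\pi^{-1}\tau$ and $t_1,\dots,t_l$. There are at least $\cyc(\pi^{-1}\tau)-l$ orbits. Let $o_i\le n_i$ be the number of orbits that meet block $i$. Since $\pi$ preserves the blocks and the diagram is connected, merging the orbits that meet a common block leaves a single class. Therefore
\begin{equation}\label{eq:cyc}
\cyc(\pi^{-1}\tau)\le l+o_0+\sum_{i=1}^k(n_i-1).
\end{equation}
There are at most $L^N(L^2/2)^l$ diagrams with $l$ transpositions, and
\begin{equation}\label{eq:count}
\sum_{l\ge0}L^N(L^2/2)^l(r/d_1)^l\le2L^N .
\end{equation}

For (a), use $o_0\le n_0$ and $\nF{E_\sigma}=\prod_sd(s)^{1/2}$ in \eqref{eq:diagram}, and then apply \eqref{eq:cyc} and \eqref{eq:count}.

For (b), suppose that exactly $h$ of the Kronecker deltas in $E_\sigma$ join two inputs. Each of them joins two distinct slots $s$ and $\sigma(s)$ of block $0$. These $h$ pairs of slots are disjoint, because each slot has only one input. The permutation $\pi^{-1}\sigma$ lies in the group above, and $\pi$ is the identity on block $0$. So each pair lies in a single orbit, and $o_0\le j-h$.

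The remaining $j-2h$ inputs are joined to outputs. Each delta of this kind is an identity map and has norm $1$, whereas every other delta has norm $d(s)^{1/2}$. Hence
\[
\|E_\sigma\|\le d_1^{-(j-2h)/2}\prod_sd(s)^{1/2}.
\]
The total factor contributed by block $0$ is therefore at most
\[
r^{j-h}\,d_1^{-j/2}\,d_1^{-(j-2h)/2}=(r/d_1)^{j-h}\le(r/d_1)^{j/2}.
\]
Now \eqref{eq:cyc} and \eqref{eq:count} give (b). \qed

\end{document}
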